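\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rks}{Remarks}
\numberwithin{equation}{section}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\ee{{\mathbf e}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Motivic Igusa zeta functions and the ideal of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

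Let $f$ be a nonzero polynomial in $m$ variables over $\ZZ_p$. Igusa proved that $\int_{\ZZ_p^m}|f|^s\,|dx|$ is a rational function of $p^{-s}$. He pulled the integral back to an embedded resolution of $f$, where it becomes a sum of products of geometric series.

Now let $f$ be a function on a smooth variety $X$ over a field of characteristic zero. Denef and Loeser \cite{DL1} attach to $f$, a subscheme $W$ and a character $\alpha$ a series $\int_W(f^s,\alpha)$ whose coefficients are virtual Chow motives. Their main theorem \cite[Theorem 2.2.1]{DL1} computes this series on an arbitrary embedded resolution $h:Y\to X$. We give a short proof of that theorem in its full generality.

\bigskip

The difficulty lies in showing that the map induced by $h$ on jets has affine spaces as fibres. In \cite{DL1} this is quoted from \cite[Lemma 3.4]{DL2}, the lemma behind Kontsevich's change of variables formula. Its usual proof has two steps. One first shows that two jets with the same image agree to high order. To do so, one corrects an arc by an infinite sequence of approximations and then uses the injectivity of $h$ on arcs. One then linearizes the equations of the fibre. Accounts of this proof are given in \cite[\S 9]{Lo}, \cite{Bl} and \cite[\S 6]{EM}, and successive correction is still the method of \cite[\S 2.3]{Zh}. When $h$ is a composite of blowing ups with smooth centres, a computation in coordinates is enough \cite[\S 1]{ELM}, but one then needs a further theorem, such as weak factorization, to reach all resolutions. The integration theories of \cite{CL} and \cite{HK} offer other routes, through the model theory of valued fields.

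We replace the approximation step by a single equation. Let $\cI$ be the ideal of the diagonal in $Y\times_XY$. It vanishes wherever $f$ is invertible, so
\begin{equation}\label{diag}
f^a\,\cI=0\qquad\text{for some } a\ge1 .
\end{equation}
Hence two long jets with the same image, along which $f$ has order $n$, agree modulo the annihilator of $t^{an}$. That ideal has square zero, so the whole fibre is a space of derivations. No Hensel lemma, motivic measure or factorization theorem is needed, and we never have to study the image in $X$ of a set of arcs or jets of $Y$.

The overall plan, which is to count jets on $Y$ and sum geometric series, is that of \cite{DL1}. The linearization by derivations follows Looijenga \cite{Lo}. The closest antecedent of (\ref{diag}) that we know is a remark in the proof of \cite[Theorem 2.2.1]{DL1}, that the denominators of $h^{-1}$ are powers of $f$. It serves there to show that certain sets of arcs are defined at a finite level. Our point is that, in the form (\ref{diag}), it also determines the fibres.

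\bigskip

Section 1 contains three elementary lemmas on Euler characteristics, and section 2 proves the theorem. Beyond basic scheme theory, we assume only the existence and uniqueness of the motivic Euler characteristic, without which the series is not defined. Section 3 is a complement. It shortens the proof of the main application \cite[Theorem 4.2.1]{DL1}, which relates the limit for $s\to-\infty$ to the Hodge theory of nearby cycles. We do not discuss the functional equations of \cite[\S 3]{DL1}.

\section{Motivic Euler characteristics}

\subsection{Notation}
Let $k$ be a field of characteristic zero whose group $\mu_d$ of $d$-th roots of unity has order $d$, and let $\alpha$ be a character of $\mu_d$ of order $d$. Let $K_0(\cM)$ be the Grothendieck ring of Chow motives over $k$ with coefficients in the $d$-th cyclotomic field. The class $\LL$ of the Lefschetz motive is invertible in it.

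A variety means a separated $k$-scheme of finite type. For a finite group $G$, a $G$-variety is a variety with a $G$-action such that each orbit lies in an affine open set. An invariant $\chi$ of $G$-varieties is additive if $\chi(T)=\chi(T')+\chi(T\setminus T')$ whenever $T'$ is closed and $G$-stable in $T$. The definition of the zeta function rests on two facts (see \cite{GS}, \cite{GN} and, for group actions, \cite[1.3]{DL1}).
\begin{enumerate}
\item[(a)] There is an additive invariant $\chi_c(T,\alpha)\in K_0(\cM)$ of $\mu_d$-varieties which, for $T$ smooth and projective, is the class of the summand of the motive of $T$ cut out by the projector $d^{-1}\sum_{\xi\in\mu_d}\alpha(\xi)^{-1}\xi^*$.
\item[(b)] An additive invariant of $G$-varieties is determined by its values on the smooth projective ones. This follows from equivariant compactification and resolution, by induction on the dimension.
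\end{enumerate}
For an invertible function $u$ on a variety $S$, we put
$$
[S,u]:=\chi_c\bigl(\{(x,y)\in S\times\GG_m\mid y^d=u(x)\},\alpha\bigr),
$$
where $\mu_d$ acts on $y$ by multiplication. This is the class written $[S,u^*\cL_\alpha]$ in \cite{DL1}. It is additive in $S$, and it does not change when $u$ is multiplied by the $d$-th power of a unit.

\subsection{Affine spaces and tori}
The next three lemmas are standard. The substitution in the second comes from \cite[1.4.4]{DL1}.

\begin{lem}\label{line}
Let $T$ be a $\mu_d$-variety.
\begin{enumerate}
\item If $\mu_d$ acts linearly on $\AA^1$, then $\chi_c(T\times\AA^1,\alpha)=\LL\,\chi_c(T,\alpha)$.
\item If a subgroup $\Gamma\ne1$ of $\mu_d$ acts trivially on $T$, then $\chi_c(T,\alpha)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (b), applied to $\mu_d$ and to $\mu_d/\Gamma$, we may take $T$ smooth and projective. Automorphisms of $\PP^1$ act trivially on its motive $1\oplus\LL$, so $\chi_c(T\times\PP^1,\alpha)=(1+\LL)\chi_c(T,\alpha)$. Removing $T\times\{\infty\}$ gives (1). In (2) the projector is zero, because $\alpha$ is nontrivial on $\Gamma$.
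\end{proof}

\begin{lem}\label{torus}
Let $(c_i)_{i\in I}$ be the coordinates on $\GG_m^I$, and let $N_i$ be integers. Then $[S\times\GG_m^I,\,u\prod c_i^{N_i}]$ equals $(\LL-1)^{|I|}[S,u]$ if $d$ divides every $N_i$, and is zero otherwise.
\end{lem}

\begin{proof}
Removing one factor at a time, we reduce to the cover $y^d=uc^N$. Write $d=qd'$ and $N=qN'$ with $d'$ and $N'$ coprime. The monomial $w=y^{d'}c^{-N'}$ belongs to a system $(w,v)$ of monomial coordinates on $\GG_m^2$. In these coordinates the cover is $T\times\GG_m$, where $T\subset S\times\GG_m$ is given by $w^q=u$. An element $\xi$ of $\mu_d$ multiplies $w$ by $\xi^{d'}$, and $v$ by a power of $\xi$. By Lemma \ref{line}(1), the class is $(\LL-1)\chi_c(T,\alpha)$. If $d'=1$, then $\chi_c(T,\alpha)=[S,u]$. If $d'>1$, then $\chi_c(T,\alpha)=0$, since $\mu_{d'}$ acts trivially on $T$.
\end{proof}

\begin{lem}\label{fib}
Let $p:B\to S$ be a morphism of varieties, let $B=\bigsqcup B_j$ be a finite partition into locally closed subsets, and let $e_j$ be integers. Assume that the fibre over each point of the scheme $S$ is an affine space over the residue field, of dimension $e_j$ if it meets $B_j$. Then
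$$[S,u]=\sum_j\LL^{-e_j}\,[B_j,u\circ p].$$
\end{lem}

\begin{proof}
We may take $S$ reduced. An isomorphism of the fibre over a generic point with $\AA^e$ spreads out to an isomorphism $p^{-1}(S')\simeq S'\times\AA^e$ over a nonempty open set $S'$. Every $B_j$ which meets $p^{-1}(S')$ has $e_j=e$, so the formula holds over $S'$ by Lemma \ref{line}(1). It holds over $S\setminus S'$ by noetherian induction.
\end{proof}

\section{The formula on a resolution}

\subsection{}
Let $X$ be a smooth connected variety of dimension $m$, let $W$ be a reduced subscheme, and let $f:X\to\AA^1$ be a nonzero function, with zero locus $D$. The jet scheme $\cL_n(X)$ has $X(R[t]/t^{n+1})$ as its set of points with values in a $k$-algebra $R$. If an open set $X'$ has \'etale coordinates $z_1,\dots,z_m$, then the origin $\delta(0)$ of a jet $\delta$ and the coefficients of $t,\dots,t^n$ in the $z_j(\delta)$ give an isomorphism
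\begin{equation}\label{coord}
\cL_n(X')\simeq X'\times\AA^{nm}.
\end{equation}
In particular, a jet over a field $K$ extends to an arc $\Spec K[[t]]\to X$.

Let $X_n\subset\cL_n(X)$ be the locally closed set of jets $\delta$ with $\delta(0)\in W$ and $\ord_tf(\delta)=n$. Let $\bar f(\delta)$ be the leading coefficient of $f(\delta)$. The motivic Igusa zeta function is
$$
\int_W(f^s,\alpha):=\sum_{n\ge0}\,[X_n,\bar f]\;\LL^{-ns-(n+1)m}\ \in\ K_0(\cM)[[\LL^{-s}]],
$$
where $\LL^{-s}$ is an indeterminate. Since jets extend to arcs, this is the series of \cite[2.1]{DL1}.

\subsection{}\label{res}
Let $h:Y\to X$ be a resolution of $f$. Thus $Y$ is smooth and connected, $h$ is proper and is an isomorphism over $X\setminus D$, and the components $E_i$, $i\in J$, of $h^{-1}(D)$ are smooth divisors with normal crossings. Write $\sum N_iE_i$ for the divisor of $f\circ h$, and $\sum(\nu_i-1)E_i$ for the divisor of the jacobian of $h$. For $I\subset J$, let $E_I^\circ$ be the set of points which lie on $E_i$ exactly when $i\in I$. Let $J_d$ be the set of those $I$ such that $d$ divides $N_i$ for all $i\in I$.

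The set $E_I^\circ$ is covered by open sets $Y'$ of $Y$ which have \'etale coordinates including an equation $z_i$ of $E_i$ for each $i\in I$, and on which
$$f\circ h=u\prod_{i\in I}z_i^{N_i}$$
with $u$ a unit. We fix a finite partition of $h^{-1}(W)$ into locally closed \emph{pieces} $U$, each contained in some $E_I^\circ$ and in one such chart $Y'$. For $I\in J_d$ we put, as in \cite[2.2]{DL1},
$$
[(E_I^\circ\cap h^{-1}(W))_{f,\alpha}]:=\sum_{U\subset E_I^\circ}[U,u].
$$
This does not depend on the choices, since a change of chart multiplies $u$ by the $d$-th power of a unit.

\begin{theorem}[Denef--Loeser]\label{main}
In $K_0(\cM)[[\LL^{-s}]]$ one has
$$
\int_W(f^s,\alpha)=\LL^{-m}\sum_{I\in J_d}[(E_I^\circ\cap h^{-1}(W))_{f,\alpha}]
\prod_{i\in I}\frac{(\LL-1)\,\LL^{-N_is-\nu_i}}{1-\LL^{-N_is-\nu_i}} .
$$
In particular, the series is a rational function of $\LL^{-s}$.
\end{theorem}

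We first describe the fibres of the map $h_l:\cL_l(Y)\to\cL_l(X)$ induced by $h$. The diagonal is closed in the noetherian scheme $Y\times_XY$, and its ideal $\cI$ is zero on the open set $f\neq0$. So we may fix $a\ge1$ with $f^a\cI=0$. Then $f^a$ also kills $\Omega_{Y/X}=\cI/\cI^2$.

\begin{prop}\label{key}
Let $l\ge2an$, let $K$ be a field containing $k$, and let $\delta\in\cL_l(X)(K)$ satisfy $\ord_tf(\delta)=n$. Then the fibre $h_l^{-1}(\delta)$ has a $K$-point. For any such point $\gamma$, the fibre is isomorphic to $\AA^e_K$, where $e=\sum_i(\nu_i-1)\ord_\gamma E_i$.
\end{prop}

\begin{proof}
Extend $\delta$ to an arc. Its generic point lies outside $D$, so the arc lifts to $Y$ by the valuative criterion of properness. This gives a $K$-point.

Let $\gamma$ be any $K$-point of the fibre, and let $R$ be a $K$-algebra. Put $\Lambda=R[t]/t^{l+1}$, and let $\fa=t^{l+1-an}\Lambda$ be the annihilator of $t^{an}$. Since $l\ge2an$, we have $\fa^2=0$. View $\Spec\Lambda$ as an $X$-scheme through $\delta$. An $R$-point of the fibre is then an $X$-morphism $\gamma':\Spec\Lambda\to Y$, and it gives a morphism
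$$(\gamma,\gamma'):\Spec\Lambda\longrightarrow Y\times_XY .$$
The ideal of $\Lambda$ generated by $\cI$ is killed by $f(\delta)^a$, which is $t^{an}$ times a unit. So this ideal lies in $\fa$. In other words, \emph{every} $\gamma'$ is congruent to $\gamma$ modulo $\fa$.

The $X$-morphisms congruent to $\gamma$ modulo an ideal of square zero are exactly those obtained by adding to $\gamma$ an $\cO_X$-linear derivation with values in that ideal. Hence, functorially in $R$,
\begin{equation}\label{hom}
h_l^{-1}(\delta)(R)\simeq\Hom_{K[t]}(\gamma^*\Omega_{Y/X},\fa).
\end{equation}

Extend $\gamma$ to an arc. The pull-back of $\Omega_{Y/X}$ to this arc is the cokernel of the jacobian matrix of $h$, whose determinant has order $e$. It is therefore isomorphic to $\bigoplus_jK[[t]]/t^{e_j}$ with $\sum e_j=e$. It is killed by $f^a$, so each $e_j$ is at most $an$. Thus the right-hand side of (\ref{hom}) is $\bigoplus_jt^{l+1-e_j}\Lambda\simeq R^e$, again functorially in $R$.
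\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $n$ and put $l=2an$. Let $S$ be the preimage of $X_n$ in $\cL_l(X)$. By (\ref{coord}) and Lemma \ref{fib},
$$[X_n,\bar f]\,\LL^{-(n+1)m}=[S,\bar f]\,\LL^{-(l+1)m}.$$

Partition $h_l^{-1}(S)$ into sets $B_{U,r}$, according to the piece $U\subset E_I^\circ$ which contains $\gamma(0)$ and to the orders $r_i=\ord_tz_i(\gamma)$, $i\in I$. These orders are subject to $r_i\ge1$ and $\sum N_ir_i=n$. In the coordinates (\ref{coord}) for the chart of $U$, the condition on $z_i(\gamma)$ says that the coefficients of $t,\dots,t^{r_i-1}$ vanish and that the coefficient $c_i$ of $t^{r_i}$ does not. So
$$
B_{U,r}\simeq U\times\GG_m^I\times\AA^{lm-\sum r_i},
\qquad \bar f\circ h_l=u\prod_{i\in I}c_i^{N_i}.
$$
By Proposition \ref{key}, all fibres of $h_l$ over $S$ are affine spaces, and those which meet $B_{U,r}$ have dimension $\sum(\nu_i-1)r_i$. Lemma \ref{fib} now gives
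\begin{equation}\label{coef}
[X_n,\bar f]\,\LL^{-(n+1)m}
=\LL^{-m}\sum_{U,r}\Bigl[U\times\GG_m^I,\,u\prod_{i\in I} c_i^{N_i}\Bigr]\,\LL^{-\sum\nu_ir_i}.
\end{equation}
By Lemma \ref{torus}, the bracket is $(\LL-1)^{|I|}[U,u]$ if $I\in J_d$, and is zero otherwise. Multiply by $\LL^{-ns}=\prod\LL^{-N_ir_is}$ and sum over $n$. The $r_i$ then run independently over the positive integers, and we obtain
$$
\int_W(f^s,\alpha)=\LL^{-m}\sum_{I\in J_d}\ \sum_{U\subset E_I^\circ}[U,u]\,
\prod_{i\in I}\Bigl((\LL-1)\sum_{r_i\ge1}\LL^{-(N_is+\nu_i)r_i}\Bigr).
$$
This is the stated formula. \qed

\begin{Rks}
(1) The derivation of (\ref{coef}) uses only cutting and pasting over $X\times\GG_m$. So that identity already holds in the Grothendieck ring of varieties over $X\times\GG_m$ with $\LL$ inverted, as in the formulation of \cite[\S 4]{Lo}.

(2) The approximation argument of \cite{DL2} gives the explicit threshold $l\ge2e$, while ours depends on $a$. This costs nothing here, since $l$ may be taken as large as we like.
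\end{Rks}

\section{Relation with nearby cycles}

\subsection{}
We now take $k=\CC$ and $W=\{x\}$, with $x$ a closed point of $D$. Put $\ee(c)=\exp(2\pi\sqrt{-1}\,c)$, and define $\beta\in[0,1)$ by $\alpha(\ee(1/d))=\ee(\beta)$.

In \cite[4.1]{DL1}, the class $S_{\alpha,x}$ is defined, modulo $(\LL-1)$-torsion, as $\LL^m/(1-\LL)$ times the value of $\int_{\{x\}}(f^s,\alpha)$ at $\LL^{-s}=\infty$. By Theorem \ref{main},
\begin{equation}\label{S}
(1-\LL)\,S_{\alpha,x}=\sum_{I\in J_d}\ \sum_{U\subset E_I^\circ}[U,u]\,(1-\LL)^{|I|}.
\end{equation}
Let $H$ be the Hodge realization. It takes values in the Grothendieck ring of complex mixed Hodge structures. The Hodge numbers identify this ring with a ring of Laurent polynomials in two variables, so it is a domain. We again write $\LL$ for $H(\LL)=[\CC(-1)]$. By 1.1(b), $H(\chi_c(T,\alpha))$ is the alternating sum of the $\alpha$-parts of the groups $H^q_c(T,\CC)$.

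Let $\psi_f$ and $\phi_f$ be the nearby and vanishing cycle functors on mixed Hodge modules. Let $\Psi_\alpha$ be the $\ee(\beta)$-eigenspace of the semisimple part of the monodromy on $\psi_f\QQ_X^H[m]$. As in \cite[4.2]{DL1}, eigenspaces are taken in the underlying $\cD$-modules, with their Hodge and weight filtrations. For such an object $P$, we write $\chi_x(P)$ for the class of its stalk complex $i_x^*P$. The Hodge numbers of this complex are computed from the bifiltered $\cD$-module alone.

\begin{theorem}[Denef--Loeser]\label{hodge}
One has $H(S_{\alpha,x})=(-1)^{m-1}\chi_x(\Psi_\alpha)$.
\end{theorem}

The proof in \cite{DL1} identifies the primitive parts of the weight-graded nearby cycles on $Y$ with intersection complexes; see also \cite[\S 5]{Lo}, \cite{PS} and \cite{IS}. We compute $(\LL-1)\chi_x(\Psi_\alpha)$ instead, and so avoid nearby cycles on $Y$ altogether. The tools are the Kummer twist and the Wang triangle. Both are classical (cf.\ \cite{Be}), and the twist is also used in \cite{DL1} and, in the $\ell$-adic setting, in \cite{De}.

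\subsection{Mixed Hodge modules}
We use Saito's direct and inverse images, with proper and smooth base change, and the following basic facts. Let $M$ be a mixed Hodge module on $X$. Let $\cB$ be the direct image of its filtered left $\cD$-module under the graph embedding $X\to X\times\AA^1$ of $f$, and let $\tau$ be the coordinate on $\AA^1$. Index the Kashiwara--Malgrange filtration $V$ of $\cB$ so that $\tau\partial_\tau-c$ is nilpotent on $\Gr_V^c$.
\begin{enumerate}
\item[(i)] For $-1<c\le0$, the $\ee(-c)$-eigenspace of $\psi_fM$ is $\Gr_V^c\cB$, with the induced Hodge filtration $F$ (up to a shift independent of $c$). If $M$ is pure of weight $m$ outside $D$, the weight filtration is the monodromy filtration of $\tau\partial_\tau-c$, centred at $m-1$. This is the definition of $\psi_f$.
\item[(ii)] For $c>-1$, the module $V^c\cB$ is unchanged when $\cB$ is replaced by $\cB[\tau^{-1}]$. A section of it lies in $F_p$ if and only if it does so over $\tau\ne0$ \cite[\S\S 3.1--3.2]{Sa1}.
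\item[(iii)] Let $\iota:D\to X$ be the inclusion. Then $\iota^*M$ is represented by $\psi_{f,1}M\to\phi_{f,1}M$ in degrees $-1,0$, and $\iota^!M$ by $\phi_{f,1}M\to\psi_{f,1}M(-1)$ in degrees $0,1$ \cite[2.24]{Sa2}. The index $1$ denotes the unipotent part.
\end{enumerate}

Let $\pi$ be the cover $y^d=f$ of $X\setminus D$, and let $j:X\setminus D\to X$ be the inclusion. From now on $M=j_*\pi_*\QQ^H[m]$, where direct images are derived. Since $j$ is affine, $M$ is a mixed Hodge module. It carries an action of $\mu_d$, and we write $M_\alpha$ for its $\alpha$-part.

\begin{lem}\label{wang}
One has $\chi_x(M_\alpha)=(\LL-1)\,\chi_x(\Psi_\alpha)$.
\end{lem}

\begin{proof}
Since $\iota^!j_*=0$, (iii) gives $\phi_{f,1}M\simeq\psi_{f,1}M(-1)$, compatibly with $\mu_d$. The description of $\iota^*M$ then gives $\chi_x(M_\alpha)=(\LL-1)\chi_x(\psi_{f,1}M_\alpha)$. It remains to identify $\psi_{f,1}M_\alpha$ with $\Psi_\alpha$.

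The $\cD$-module of $M_\alpha$ is $\cO_X[f^{-1}]f^\beta$, where $f^\beta=y^{d\beta}$. Its image under the graph embedding is $\cB_0\tau^\beta$, where $\cB_0$ is the image of $\cO_X[f^{-1}]$. The bijection $b\mapsto b\tau^\beta$ is $\cD_X[\tau]$-linear and turns $\tau\partial_\tau+\beta$ into $\tau\partial_\tau$. By uniqueness of the $V$-filtration, it carries $V^c$ onto $V^{c+\beta}$. It preserves $F$ over $\tau\ne0$, where on both sides $F$ is the filtration by the order in $\partial_\tau$. Since $-\beta>-1$, (i) and (ii) show that it induces an isomorphism
$$\Psi_\alpha=\Gr_V^{-\beta}\cB_0\ \simeq\ \Gr_V^0(\cB_0\tau^\beta)=\psi_{f,1}M_\alpha$$
which respects the Hodge and weight filtrations.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}
Write $j=h\circ j'$, where $j':X\setminus D\to Y$ is the open immersion. By proper base change and additivity, $(-1)^m\chi_x(M_\alpha)$ is the sum, over the pieces $U$ of $h^{-1}(x)$, of the classes of the $\alpha$-parts of $R\Gamma_c(U,j'_*\pi_*\QQ^H)$. Consider a piece $U\subset E_I^\circ$, with its chart $Y'$.

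Suppose that $I\notin J_d$. The $\alpha$-part of $\pi_*\CC$ is a local system of rank one. Its monodromy around $E_i$ is $\ee(-\beta N_i)$, which differs from $1$ for some $i\in I$. Near a point of $U$, the complement of $h^{-1}(D)$ has the homotopy type of a torus, and a nontrivial local system of rank one on a torus has no cohomology. So $U$ contributes zero.

Suppose that $I\in J_d$. Dividing $y$ by $\prod z_i^{N_i/d}$, we extend $\pi$ to the \'etale cover $\widetilde Y'\to Y'$ given by $y^d=u$. The map $(z_i)_{i\in I}:\widetilde Y'\to\AA^I$ is smooth and $\mu_d$-invariant. The preimage of $\GG_m^I$ is the set $f\neq0$, and the cover $\widetilde U$ of $U$ maps to $0$. Let $C$ be the stalk at $0$ of the direct image of $\QQ^H$ under $\GG_m^I\to\AA^I$. Its class is $(1-\LL)^{|I|}$, by the K\"unneth formula. Smooth base change gives
$$R\Gamma_c(U,j'_*\pi_*\QQ^H)\simeq R\Gamma_c(\widetilde U,\QQ^H)\otimes C,$$
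with $\mu_d$ acting on the first factor only. So $U$ contributes $H([U,u])(1-\LL)^{|I|}$.

Adding these contributions and using (\ref{S}), we find
$$(-1)^m\chi_x(M_\alpha)=(1-\LL)\,H(S_{\alpha,x}).$$
The theorem follows from Lemma \ref{wang} on cancelling $1-\LL$. \qed

\end{document}
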